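\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\div{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}
\newcommand\cof{\operatorname{cof}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand{\h}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}

\title[Hardy space estimate for the pressure]{On a short proof of the Hardy space estimate for the hydrostatic pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chaudhuri and Karakhanyan that a solution $q$ of $\na q=\div\h f$, with $\h f$ in the local Hardy space $h^r$ ($1\le r<\infty$), lies in $h^r$ and is locally given by singular integrals of $\h f$. Averaging the fundamental theorem of calculus against translates of one mollifier writes $q$ as a smooth function plus Fourier multipliers of order zero applied to $\h f$. This works up to the boundary of a Lipschitz domain. We then recover the pressure of an incompressible minimizer, and deduce the Euler--Lagrange equations for $K^{1,3}_{\rm loc}$ minimizers from the Piola identity, without differentiating the inverse deformation. That identity is automatic for $n\le4$; an example shows that it has to be assumed for $n\ge6$.
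\end{abstract}

\maketitle

\section{Introduction}

An incompressible elastic body occupying a bounded domain $\Om\subset\R^n$, $n\ge2$, with smooth energy density $L$, stores the energy
\[
E[\h w]:=\int_\Om L(\na\h w)\,dx
\]
under a deformation $\h w$. As in \cite{CK}, write $K^{1,s}$ for the class of maps $\h w\in W^{1,s}$ with $\cof\na\h w\in L^s$, and put
\[
\mathcal A:=\{\h w\in K^{1,2}(\Om,\R^n):\ \det\na\h w=1\ \text{a.e.}\}.
\]
A map $\h u\in\mathcal A$ is a {\it local minimizer} if $E[\h u]\le E[\h w]$ for every $\h w\in\mathcal A$ that agrees with $\h u$ outside a compact subset of $\Om$. For coercive polyconvex densities, such as those of Mooney--Rivlin materials, minimizers were found by Ball \cite{Ba}. Formally they satisfy
\begin{equation}\label{el}
\div\,[DL(\na\h u)-p\,\cof\na\h u]=0\quad\text{in }\Om,
\end{equation}
with a pressure $p$ determined up to a constant.

Chaudhuri and Karakhanyan \cite{CK} base their derivation of \eqref{el} on a linear theorem, \cite[Theorem 2.2]{CK}. Our main purpose is a simpler proof of that theorem. We also go through its consequences for \eqref{el}. The results are the following.

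\begin{enumerate}
\item[({\bf I})] If $\na q=\div\h f$ in a bounded Lipschitz domain $U$ and $\h f\in h^r(U)$, $1\le r<\infty$, then $q\in h^r(U)$, with a bound modulo constants and a local singular integral representation. (Theorem \ref{main})
\smallskip
\item[({\bf II})] A continuous injective local minimizer with $|\na\h u|^2,|\cof\na\h u|^2\in h^r_{\rm loc}$ has a pressure in $h^r_{\rm loc}$. (Theorem \ref{press})
\smallskip
\item[({\bf III})] Such a minimizer solves \eqref{el} if it lies in $K^{1,3}_{\rm loc}$ and satisfies the Piola identity $\div\cof\na\h u=0$. (Theorem \ref{euler})
\smallskip
\item[({\bf IV})] The Piola identity, which \cite{CK} uses without comment and which always holds in ({\bf III}) when $n\le4$, can fail when $n\ge6$. (Theorem \ref{example})
\end{enumerate}

The argument for ({\bf I}) in \cite{CK} passes to the equation $\Delta q=\div\div\h f$, mollifies it, cuts it off, and inverts the Laplacian. Three integrals must then be taken to the limit. One of them still contains $q$, and is handled by solving a boundary value problem for the divergence for each point $x$. The familiar splitting of a fluid pressure into a singular integral and a harmonic function is quicker, but it bounds $q$ only on a set smaller than the one where $\h f$ is measured.

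Bounds with the same Lipschitz domain on both sides go back, for $r>1$, to Ne\v cas \cite{Ne} and Bogovski\u\i\ \cite{Bo}. A theory that includes $h^1$ is due to Costabel and McIntosh \cite{CM}; see also \cite{MMM}. They prove that the regularized Poincar\'e operator of a starlike domain is a pseudodifferential operator with variable coefficients, and pass to Lipschitz domains through starlike coverings. For the unbounded region above a Lipschitz graph, Costabel, McIntosh and Taggart \cite{CMT} use a convolution kernel supported in a cone. They integrate over all scales, and work in homogeneous spaces modulo polynomials.

So the estimate in ({\bf I}) is known, and our contribution is the proof. We average
\begin{equation}\label{ftc}
q(x)=q(x+z)-\int_0^1 z\cdot\na q(x+tz)\,dt
\end{equation}
in $z$ against a translate $\rho(z-a)$ of a mollifier, where $a$ points into the domain. Averaging \eqref{ftc} over a cone is the classical device of Sobolev and Calder\'on. The resulting identity is that of \cite[Proposition 3.1]{CMT} restricted to the scales $t\le1$, and the estimate of its symbol is the constant coefficient case of a computation in \cite[Theorem 3.2]{CM}.

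The simplification comes from stopping at $t=1$ and using {\it the same} $\rho$ near every point of $\overline U$. All the remainders are then translates of one smooth function, $\rho*q$, whose gradient is bounded directly by $\h f$. The formula also makes sense across $\pa U$, and so supplies the extension required by the definition of $h^r(U)$. The estimate needs no auxiliary equation, no passage to a limit, no variable coefficient kernel and no matching of local constants. Its only nonelementary ingredient is the standard multiplier theorem on $\R^n$, which takes the place of the Calder\'on--Zygmund theorem quoted in \cite{CK}.

Sections 2, 3, 4 and 5 treat ({\bf I}), ({\bf II}), ({\bf III}) and ({\bf IV}) respectively. Section 5 only explains a hypothesis and is not used in the other proofs. We do not revisit the application of \eqref{el} to partial regularity in \cite[Section 5]{CK}. The divergence of a matrix field is taken row by row, $A:B:=\tr(A^tB)$, and $\omega_n$ is the area of the unit sphere. Domains are connected. The letter $C$ denotes constants independent of the functions being estimated.

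\section{Integrability of solutions of $\na q=\div\h f$}

Fix a standard approximate identity $(\theta_\e)$ with compact support. Goldberg's {\it local Hardy space} $h^r=h^r(\R^n)$, $1\le r<\infty$, is defined by the norm
\[
\|F\|_{h^r}:=\Big\|\sup_{0<\e<1}|\theta_\e*F|\Big\|_{L^r}.
\]
One has $\|F\|_{L^r}\le\|F\|_{h^r}$, and $h^r=L^r$ when $r>1$. It is clear from the definition that $\|F\|_{h^r}\le C\|F\|_{L^\infty}$ for $F$ supported in a fixed bounded set. The space $h^r(U)$ consists of the restrictions to $U$ of elements of $h^r$, normed by the infimum over all extensions.

We use the following classical result. See \cite[Chapter IV, \S3]{St2} for $r>1$ and \cite[Theorem 4]{Go} for $r=1$.

\begin{theorem}[\bf Mikhlin, Goldberg]\label{mult}
Let $\eta\in C_0^\infty(\R^n)$, and let $m\in C^\infty(\R^n)$ satisfy $|\pa^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ for all $\alpha$. Then $F\mapsto\eta\,m(D)F$ is bounded on $h^r$ for $1\le r<\infty$, where $m(D)$ is the Fourier multiplier with symbol $m$.
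\end{theorem}

\begin{theorem}\label{main}
Let $U\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $\h f=(f^i_j)$ have entries in $h^r(U)$, $1\le r<\infty$. Suppose that $q\in\mathcal D'(U)$ solves $\na q=\div\h f$, that is,
\begin{equation}\label{weak}
\langle q,\div\h v\rangle=\int_U\h f:\na\h v\,dy\qquad\text{for all }\h v\in C_0^\infty(U,\R^n).
\end{equation}
Then $q\in h^r(U)$, and there is a constant $c$ such that
\begin{equation}\label{est}
\|q-c\|_{h^r(U)}\le C(U,r)\,\|\h f\|_{h^r(U)}.
\end{equation}
Moreover, on each $V\subset\subset U$ the function $q$ is represented, up to a constant, in terms of Calder\'on--Zygmund singular integrals of $\h f$ by formula \eqref{rep} below.
\end{theorem}

\noindent{\bf Proof.} Let $\h F\in h^r$ be any extension of $\h f$.

\medskip
\noindent{\bf Step 1: The smooth part.} Every point of $\overline U$ is the centre of a ball $B$ for which there are $a\in\R^n$ and $\delta>0$ with $\overline B+a\subset U$ and
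\begin{equation}\label{cone}
x+tz\in U\qquad\text{whenever }x\in B\cap U,\quad|z-a|\le\delta,\quad0\le t\le1.
\end{equation}
At an interior point take $a=0$. Near a boundary point, $U$ is the region above the graph of a $\Lambda$-Lipschitz function, and translations by vectors of the cone $\{z_n\ge\Lambda|z'|\}$ map such a region into itself. There we take for $a$ a short vector on the axis of the cone, and then take $B$ and $\delta$ small.

Cover $\overline U$ by finitely many such balls $B_k$, with vectors $a_k$. Choose a connected finite union of balls $W\subset\subset U$ that contains all the sets $\overline B_k+a_k$, and one $\delta<\dist(W,\pa U)$ that serves for all $k$. Fix a radial $\rho\in C_0^\infty(\{0<|z|<\delta\})$ with $\int\rho=1$.

The function $g:=\rho*q$ is smooth in $W$, and $\na g=\div(\rho*\h f)$ there. Fix $x_0\in W$ and put $c:=g(x_0)$. Each $x\in W$ is joined to $x_0$ by a polygonal path $\gamma_x\subset W$ of length at most $C$. Since $|\na g|\le C\|\h F\|_{L^r}$ by H\"older's inequality,
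\begin{equation}\label{smooth}
g(x)-c=\int_{\gamma_x}\div(\rho*\h f)\cdot d\ell,\qquad\sup_W|g-c|\le C\|\h F\|_{h^r}.
\end{equation}

\medskip
\noindent{\bf Step 2: The identity.} Given $\varphi\in C_0^\infty(B_k\cap U)$, set
\[
\h v(y):=\int_0^1\!\!\int_{\R^n}z\,\rho(z-a_k)\,\varphi(y-tz)\,dz\,dt.
\]
By \eqref{cone}, $\h v\in C_0^\infty(U,\R^n)$. Since $z\cdot\na\varphi(y-tz)=-\frac{d}{dt}\varphi(y-tz)$,
\[
\div\h v=\varphi-\rho(\cdot-a_k)*\varphi.
\]
Taking Fourier transforms, we also have $\pa_jv^i=m^i_j(D)\varphi$, where
\[
m^i_j(\xi):=\sqrt{-1}\;\xi_j\int_0^1\psi^i(t\xi)\,dt
\]
and $\psi$ is the Fourier transform of $z\rho(z-a_k)$. Thus \eqref{weak}, for this $\h v$, says that
\begin{equation}\label{key}
q=g(\cdot+a_k)+T_k\h F\quad\text{in }B_k\cap U,\qquad T_k\h F:=\sum_{i,j}m^i_j(-D)F^i_j.
\end{equation}

\medskip
\noindent{\bf Step 3: The estimate.} As $\psi$ is a Schwartz function,
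\[
\Big|\pa_\xi^\alpha\int_0^1\psi(t\xi)\,dt\Big|\le C_\alpha\int_0^1\frac{t^{|\alpha|}\,dt}{(1+t|\xi|)^{|\alpha|+2}}\le\frac{C'_\alpha}{(1+|\xi|)^{|\alpha|+1}};
\]
for $|\xi|\ge1$, use $t|\xi|$ as the variable of integration. Hence Theorem \ref{mult} applies to the symbols of $T_k$. Take $\eta_k\in C_0^\infty(B_k)$ with $\sum_k\eta_k=1$ on $U$, and define on all of $\R^n$
\[
Q:=\sum_k\eta_k\,\big(g(\cdot+a_k)-c\big)+\sum_k\eta_k\,T_k\h F.
\]
By \eqref{key}, $Q=q-c$ in $U$. By \eqref{smooth} and Theorem \ref{mult}, $\|Q\|_{h^r}\le C\|\h F\|_{h^r}$. Taking the infimum over $\h F$ gives \eqref{est}. Constants belong to $h^r(U)$, so $q\in h^r(U)$.

\medskip
\noindent{\bf Step 4: The classical kernel.} Formulas \eqref{smooth} and \eqref{key} already express $q-c$ through $\h f$. To obtain the kernel used in \cite{CK}, choose $W$ in Step 1 so that it also contains $V$. The function $\chi(y):=\int_{|z|>|y|}\rho(z)\,dz$ is smooth, equals $1$ near $0$, and is supported in $\{|y|<\delta\}$. For small $\e>0$, the Lipschitz field
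\[
\h v_\e(y):=\frac{\chi(y)\,y}{\omega_n\max(|y|,\e)^n}
\]
has gradient $Id_n/(\omega_n\e^n)$ for $|y|<\e$. For $|y|>\e$ its gradient is
\[
\mathcal K(y):=\frac{\chi(y)}{\omega_n|y|^n}\Big(Id_n-n\frac{y\otimes y}{|y|^2}\Big)-\rho(y)\frac{y\otimes y}{|y|^2},\qquad\tr\mathcal K=-\rho.
\]
Since $q$ and $\h f$ are integrable, \eqref{weak} extends by mollification to compactly supported Lipschitz fields. Testing with $\h v_\e(\cdot-x)$, $x\in W$, gives
\[
\frac1{|B_\e(x)|}\int_{B_\e(x)}\Big(q-\frac{\tr\h f}n\Big)dy=g(x)+\int_{|y|>\e}\mathcal K(y):\h f(x+y)\,dy.
\]
By Lebesgue's differentiation theorem the left side converges as $\e\to0$ for almost every $x\in W$. Hence so does the right side, and by \eqref{smooth}
\begin{equation}\label{rep}
q(x)-c=\frac{\tr\h f(x)}n+{\rm p.v.}\!\int\mathcal K(y):\h f(x+y)\,dy+\int_{\gamma_x}\div(\rho*\h f)\cdot d\ell.
\end{equation}
The last term is smooth. The kernel $\mathcal K$ has compact support and is smooth away from $0$. Near $0$ it is the Calder\'on--Zygmund kernel $\omega_n^{-1}|y|^{-n}(Id_n-n\,y\otimes y/|y|^2)$. \qed

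\begin{remark}\label{compare}
Theorem 2.2 of \cite{CK} is stated on sets $V\subset\subset U$. By restriction, $q\in h^r(V)$ and $\|q-c\|_{h^r(V)}\le C\|\h f\|_{h^r(U)}$ for every such $V$. If $V$ is a Lipschitz domain, then Theorem \ref{main} applied in $V$ gives the estimate of \cite{CK},
\[
\inf_c\|q-c\|_{h^r(V)}\le C\|\h f\|_{h^r(V)}.
\]
The constant $c$ and a condition on $V$ are left implicit there, but both are needed. For the constant, take $\h f=0$ and $q=1$.

As for $V$, let $\zeta\in C_0^\infty(B_2(0))$ equal $|x|^2/2$ on $B_1(0)$. The pair $q=(n-1)\Delta\zeta$, $\h f=n\na^2\zeta-\Delta\zeta\,Id_n$ solves \eqref{weak}, with $q\ge2$ and $\h f=0$ on $B_1(0)$. Translate and dilate it to pairs $(q_k,\h f_k)$ attached to a row of shrinking balls $D_k$ with disjoint doubles. Form $V$ by joining consecutive balls with very thin tubes. Then $\|\h f_k\|_{L^2(V)}=o(|D_k|^{1/2})$, whereas $\|q_k-c\|_{L^2(V)}\ge|D_k|^{1/2}$ for all $c$ and $k\ge2$.
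\end{remark}

\begin{remark}
Formula \eqref{rep} is close to Constantin's local formulas for the pressure of a fluid \cite{Co}. The term $\tr\h f/n$ corresponds to the point mass in the Hessian of the Newtonian kernel. It must be added to the formula of \cite{CK} when the integrals there are read as principal values, as one sees by taking $\h f=q\,Id_n$.
\end{remark}

\section{First variation and the hydrostatic pressure}

From now on $L$ obeys the growth condition of \cite{CK},
\begin{equation}\label{growth}
|L(P)|+|DL(P)P^t|\le C(1+|P|^2+|\cof P|^2).
\end{equation}
Here $DL(P)P^t$ has the entries $\sum_k(\pa L/\pa P^i_k)P^j_k$; this matrix is written $(DL(P))^tP$ in \cite{CK}. For $\h u\in\mathcal A$ put
\[
e:=|\na\h u|^2+|\cof\na\h u|^2,\qquad\sigma:=DL(\na\h u)(\na\h u)^t.
\]
The volume constraint gives $e\ge1$, and so $|\sigma|\le Ce$.

Let $X^r:=L^r$ for $r>1$ and $X^1:=L\log L$. Functions in $X^r$ supported in a fixed bounded set satisfy $\|F\|_{h^r}\le C\|F\|_{X^r}$. Conversely, a nonnegative function in $h^r_{\rm loc}$ lies in $X^r_{\rm loc}$. For $r=1$ these two facts are the $L\log L$ maximal inequality and Stein's converse to it \cite{St1}.

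\begin{theorem}\label{press}
Let $\h u\in\mathcal A$ be a continuous injective local minimizer with $|\na\h u|^2,|\cof\na\h u|^2\in h^r_{\rm loc}(\Om)$, $1\le r<\infty$. Then there is $q\in h^r_{\rm loc}(\h u(\Om))$, unique up to a constant, such that
\begin{equation}\label{id}
\int_\Om DL(\na\h u):\na(\h v\circ\h u)\,dx=\int_{\h u(\Om)}q\,\div\h v\,dy
\end{equation}
for all $\h v\in C_0^\infty(\h u(\Om),\R^n)$. For each Lipschitz domain $V\subset\subset\h u(\Om)$,
\[
\inf_c\|q-c\|_{h^r(V)}\le C\|e\|_{X^r(\h u^{-1}(V))}.
\]
\end{theorem}

\begin{remark}
For $r=1$ we state the bound with the $L\log L$ norm, where \cite{CK} writes an $h^1$ norm. It is the $L\log L$ norm that is preserved by the change of variables, and the argument of \cite{CK} also passes through it.
\end{remark}

By invariance of domain, $\h u$ is a homeomorphism onto the domain $\h u(\Om)$. The area formula for Sobolev maps \cite{Ha} provides a Borel set $G\subset\Om$ of full measure on which the usual change of variables holds. As $\h u$ is injective with Jacobian $1$, it reads
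\begin{equation}\label{area}
\int_\Om b(\h u(x))\,dx=\int_{\h u(G)}b(y)\,dy\qquad\text{for all Borel }b\ge0.
\end{equation}
The first variation is computed by the usual flow argument, as in \cite{CK}.

\begin{lemma}\label{first}
If $\h v\in C_0^\infty(\h u(\Om),\R^n)$ and $\div\h v=0$, then $\int_\Om\sigma:(\na\h v)(\h u)\,dx=0$.
\end{lemma}

\noindent{\bf Proof.} The flow $\Phi_t$ of $\h v$ has Jacobian $1$ and is the identity outside $\supp\h v$. Since the cofactor is multiplicative, $\h w_t:=\Phi_t\circ\h u$ satisfies $|\na\h w_t|^2+|\cof\na\h w_t|^2\le Ce$ for $|t|\le1$, with $C$ depending on $\h v$. So $\h w_t\in\mathcal A$, and $\h w_t=\h u$ outside the compact set $\h u^{-1}(\supp\h v)$. By \eqref{growth},
\[
\frac d{dt}L(\na\h w_t)=DL(\na\h w_t)(\na\h w_t)^t:(\na\h v)(\h w_t)
\]
is dominated by $Ce\in L^1(\Om)$. We may therefore differentiate $E[\h w_t]$ under the integral sign at its minimum $t=0$. \qed

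\medskip
\noindent{\bf Proof of Theorem \ref{press}.} Let $\tilde\sigma:=\sigma\circ\h u^{-1}$ on $\h u(G)$ and $\tilde\sigma:=0$ elsewhere. By the chain rule and \eqref{area}, the left side of \eqref{id} equals $\int\tilde\sigma:\na\h v\,dy$. By Lemma \ref{first}, $\div\tilde\sigma$ annihilates all divergence free test fields. De Rham's theorem \cite[Chapter I, Proposition 1.1]{Te} says that such a distribution is a gradient. Thus $\div\tilde\sigma=\na q$ for some $q\in\mathcal D'(\h u(\Om))$, unique up to a constant.

By \eqref{area}, $|\tilde\sigma|$ on $V$ and $|\sigma|$ on $\h u^{-1}(V)$ have the same distribution function. Hence
\[
\|\tilde\sigma\|_{h^r(V)}\le C\|\tilde\sigma\|_{X^r(V)}\le C\|e\|_{X^r(\h u^{-1}(V))}<\infty.
\]
Theorem \ref{main}, applied in $V$, gives the estimate, and also the representation \eqref{rep} with $\h f=\tilde\sigma$. Such domains $V$ exhaust $\h u(\Om)$, so $q\in h^r_{\rm loc}(\h u(\Om))$ and \eqref{id} holds. \qed

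\section{The Euler--Lagrange equations}

The Piola identity
\begin{equation}\label{piola}
\div\cof\na\h u=0\quad\text{in }\mathcal D'(\Om)
\end{equation}
holds for smooth maps, and so by approximation for all $\h u\in W^{1,n-1}_{\rm loc}$. In particular it holds in $K^{1,3}_{\rm loc}$ when $n\le4$.

\begin{theorem}\label{euler}
Let $\h u\in\mathcal A\cap K^{1,s}_{\rm loc}$, $3\le s<\infty$, be a continuous injective local minimizer. If $s<n-1$, assume also \eqref{piola}. Let $q$ be as in Theorem \ref{press}, with $r=s/2$. Then $p:=q\circ\h u\in L^{s/2}_{\rm loc}(\Om)$, and
\[
\int_\Om\big(DL(\na\h u)-p\,\cof\na\h u\big):\na\phi\,dx=0\qquad\text{for all }\phi\in C_0^1(\Om,\R^n).
\]
\end{theorem}

\noindent{\bf Proof.} We mollify the stress and apply the classical Piola transform. The field $\tau:=\tilde\sigma-q\,Id_n$ is divergence free and lies in $L^{s/2}_{\rm loc}(\h u(\Om))$. By \eqref{area}, $p\in L^{s/2}_{\rm loc}(\Om)$. Since $\cof\na\h u=(\na\h u)^{-t}$,
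\[
\tau(\h u)\cof\na\h u=DL(\na\h u)-p\,\cof\na\h u.
\]
For small $\e$, the mollification $\tau_\e$ is smooth and divergence free near $\h u(\supp\phi)$. The field $\tau_\e(\h u)^t\phi$ is in $W^{1,2}$ and has compact support. As $\cof\na\h u\in L^2$, it is a legitimate test field in \eqref{piola}. By the chain rule and $\na\h u\,(\cof\na\h u)^t=Id_n$,
\begin{align*}
0&=\int_\Om\cof\na\h u:\na\big(\tau_\e(\h u)^t\phi\big)\,dx\\
&=\int_\Om\big(\tau_\e(\h u)\cof\na\h u\big):\na\phi\,dx+\int_\Om(\div\tau_\e)(\h u)\cdot\phi\,dx,
\end{align*}
and the last integral is zero. By \eqref{area}, $\tau_\e(\h u)\to\tau(\h u)$ in $L^{s/2}(\supp\phi)$. Since $\cof\na\h u\in L^s_{\rm loc}$ and $\frac2s+\frac1s\le1$, we may let $\e\to0$. \qed

\section{The Piola identity in high dimensions}

The pressure is defined only up to a constant, and \eqref{el} for both $p$ and $p+1$ implies \eqref{piola}. So \eqref{piola} is necessary for the conclusion of Theorem \ref{euler}. It is used in the proof of \cite[Theorem 4.1]{CK}, though not listed among the hypotheses.

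For $n\ge6$ it does not follow from those hypotheses. Indeed, every element of $\mathcal A$ is a minimizer when $L=0$, and we have the example below. It is a staircase laminate construction in the manner of \cite{FMO} and \cite{Ol}. We do not know whether \eqref{piola} is automatic for $n=5$ and $3\le s<4$.

\begin{theorem}\label{example}
Let $\Om$ be the unit ball of $\R^n$, $n\ge6$. There is a homeomorphism $\h u\in\mathcal A\cap K^{1,3}$ of $\Om$ onto $2\Om$, and it violates \eqref{piola}.
\end{theorem}

\noindent{\bf Proof.} We work with Lipschitz homeomorphisms $\overline\Om\to2\overline\Om$ that equal $2x$ on $\pa\Om$ and are affine on countably many open pieces of full total measure.

\medskip
\noindent{\bf Step 1: Splitting a singular value.} Suppose that on some piece the gradient is $A={\rm diag}(\lambda_1,\dots,\lambda_n)$, with all $\lambda_j>0$, in suitable orthonormal frames. Let $0<\alpha<\lambda_i<\beta$. Fill the piece, up to a null set, with small disjoint cubes $R$, and on each of them add to the map
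\[
\min\{b(x_i),\,\kappa\dist(x,\pa R)\}\,\h e_i.
\]
Here $0<\kappa<\lambda_i$, and $b$ is a sawtooth function with minimum $0$ and slopes $\alpha-\lambda_i$, $\beta-\lambda_i$, whose period divides the side of $R$. Only the $i$-th component changes. It remains strictly increasing in $x_i$ and is unchanged on $\pa R$. So the new map is a homeomorphism with the same image of each cube. If the cubes are small, the map and its inverse change uniformly little.

Outside an {\it error set}, the new gradient is $A$ with $\lambda_i$ replaced by $\alpha$ or $\beta$. The value $\beta$ occurs on a fraction at most $(\lambda_i-\alpha)/(\beta-\alpha)\le\lambda_i/\beta$ of the piece. On the error set the gradient is within $\kappa$ of $A$, and the relative measure of this set tends to $0$ with the period of $b$.

\medskip
\noindent{\bf Step 2: Iteration.} Let $N:=2^{n+1}3^4$ and $\h u_0(x):=2x$. We construct maps $\h u_k$ with $\det\na\h u_k\ge1$ and with singular values in the open interval $(\frac13N^{-k},3N^k)$. Let $S_k$ be the union of the pieces on which $\det\na\h u_k>1$.

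To obtain $\h u_{k+1}$, split $\lambda_1,\dots,\lambda_n$ in turn on each piece of $S_k$, using
\[
\beta=N^{k+1},\qquad\alpha=\max\{N^{-k-1},\lambda_i/\det A\},
\]
where $A$ is the current gradient. Stop on the error sets, and wherever the determinant has become $1$. For small $\kappa$, the required bounds on the determinant and the singular values hold on all pieces.

Outside the error sets, a piece of $S_{k+1}$ has undergone all $n$ splittings, and each of its singular values is $N^{\pm(k+1)}$. Their product exceeds $1$ and $n\ge6$, so at least four of them equal $\beta$. There are fewer than $2^n$ such patterns, and each fills a fraction at most $(3/N)^4$ of $S_k$. Taking the error sets small, we get
\[
|S_{k+1}|\le2^n(3/N)^4|S_k|=\tfrac12N^{-3}|S_k|,\qquad\text{so}\quad N^{3k}|S_k|\le2^{-k}|\Om|.
\]

\medskip
\noindent{\bf Step 3: The limit.} With small enough cubes, $\h u_k$ and $\h u_k^{-1}$ converge uniformly, so $\h u:=\lim\h u_k$ is a homeomorphism of $\Om$ onto $2\Om$. Since $\h u_{k+1}=\h u_k$ outside $S_k$, we have $\|\na\h u_{k+1}-\na\h u_k\|_{L^3}^3\le C2^{-k}$, and hence $\h u\in W^{1,3}$. Almost everywhere on $S_k\setminus S_{k+1}$ we have $\na\h u=\na\h u_{k+1}$, so that $\det\na\h u=1$ and $|\cof\na\h u|=|(\na\h u)^{-1}|\le CN^k$. Thus $\h u\in\mathcal A\cap K^{1,3}$.

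Suppose that \eqref{piola} held. Testing it with $\h v\circ\h u$, where $\h v\in C_0^\infty(2\Om,\R^n)$, and using \eqref{area}, we would get $\int_{\h u(G)}\div\h v\,dy=0$. The indicator function of $\h u(G)$ would then be constant almost everywhere in $2\Om$. This is impossible, because \eqref{area} gives $|\h u(G)|=|\Om|=2^{-n}|2\Om|$. \qed

\end{document}
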